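\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}

\title{Steady states of the multimode laser equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Helmholtz system, Maxwell's equations, saturable gain,
radiation condition, scattering poles}

\begin{abstract}
We study the equations of steady-state ab initio laser theory,
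$$
\cL\psi_\mu=k_\mu^2\Bigl(\eps+\frac{i\sigma}{k_\mu}+\gamma(k_\mu)D\Bigr)\psi_\mu
\quad\text{in }\R^N,\qquad
D=\frac{D_0}{1+\sum_\nu|\gamma(k_\nu)\psi_\nu|^2},
$$
where $\cL=-\Delta$ or $\cL=\curl\curl$. The unknowns are the outgoing modes
$\psi_\mu$, their real frequencies $k_\mu$ and their number, and the linear
problem with the saturated inversion $D$ must have no pole in the upper
half-plane. We prove that a solution with finitely many modes exists for
cavities of any shape with arbitrarily weak absorption. The pump $D_0$ may be
of any size in the scalar case, and is required to stay below $\eps$ for
Maxwell's equations. The frequencies are pairwise distinct in one dimension,
where absorption is not needed for piecewise Lipschitz media, and for generic
permittivities in two dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Haken and Lamb in the sixties (see e.g.\ \cite{haken}), lasers
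have been described by the Maxwell--Bloch equations. In suitable units they read
\begin{equation}\label{eq:MB}
\begin{gathered}
\eps\,\partial_t^2E+\sigma\,\partial_tE+\cL E=-\partial_t^2P,\qquad
\partial_tP=-(ik_a+\gamma_\perp)P-i\gamma_\perp DE,\\
\partial_tD=\gamma_\parallel\bigl(D_0-D+\Im(\overline E\cdot P)\bigr).
\end{gathered}
\end{equation}
Here $E$ is the electric field, $P$ the polarization and $D$ the inversion. The
permittivity $\eps$, the conductivity $\sigma$ and the pump $D_0$ are given
functions on $\R^N$, and $k_a,\gamma_\perp,\gamma_\parallel$ are positive
constants. We consider the \emph{scalar case} $\cL=-\Delta$, $1\le N\le3$, which
includes slabs and transverse magnetic fields, and the \emph{Maxwell case}
$\cL=\curl\curl$, $N=3$. If one inserts $E=\sum_{\mu=1}^M\psi_\mu(x)e^{-ik_\mu t}$
in \eqref{eq:MB}, takes $D$ independent of $t$ and drops the beat terms in the
last equation, one arrives at
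\begin{equation}\label{eq:salt}
\cL\psi_\mu=k_\mu^2\bigl(1+v(k_\mu,D)\bigr)\psi_\mu\quad(1\le\mu\le M),\qquad
D=\frac{D_0}{1+\sum_{\nu=1}^M|\gamma(k_\nu)\psi_\nu|^2},
\end{equation}
where
$$
v(k,D)=\eps-1+\frac{i\sigma}{k}+\gamma(k)D,\qquad
\gamma(k)=\frac{\gamma_\perp}{k-k_a+i\gamma_\perp}.
$$
No wave is sent in, so all $\psi_\mu$ have to be outgoing. The frequencies
$k_\mu>0$ and the number $M$ are unknown. They are subject to a further
condition: the modes have to burn away so much gain that the linear medium with
inversion $D$ supports no wave which grows exponentially in time.

This is the steady-state ab initio laser theory (SALT) of T\"ureci, Stone and
Collier \cite{TSC}, which was developed in \cite{TGRS,GCS,Est} and has become a
standard tool for the computation of microlasers and random lasers. Solutions
are found numerically by raising the pump and adding a mode whenever a
scattering pole reaches the real axis. Nothing guarantees that this procedure
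can be continued. Poles may collide, and modes may switch off as the pump
increases \cite{Lie}. Bifurcation theory is suited to branches with a prescribed
number of modes, but it does not control the remaining poles. The results of
\cite{Gut,CEW} on nonlinear Helmholtz equations with a radiation condition
concern one given frequency and an incident wave. To our knowledge, it has
remained open whether the full problem has a solution away from the first
threshold, even for $N=1$. The purpose of this paper is to prove that it does.

We make the following assumptions.
\begin{itemize}
\item[$(h_1)$] $\eps,\sigma,D_0\in L^\infty(\R^N,\R)$ satisfy $\essinf\eps>0$ and
$\sigma,D_0\ge0$. The functions $\eps-1$, $\sigma$, $D_0$ vanish outside a compact
subset of an open ball $B$ centered at $0$.
\item[$(h_2)$] Either $D_0\le C_0\sigma$ for some constant $C_0>0$, or $N=1$ and
$\eps$ is piecewise Lipschitz with finitely many pieces.
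\item[$(h_3)$] In the Maxwell case, $\essinf(\eps-D_0)>0$, and $\sigma>0$ a.e.\ on
$\{\eps\ne1\}$.
\end{itemize}

Let $H=\{k\in\C\setminus\{0\}:\Im k\ge0\}$. For $k\in H$, let $\Phi_k(x)$ be
$\frac{i}{2k}e^{ik|x|}$, $\frac i4H_0^{(1)}(k|x|)$ or $e^{ik|x|}/(4\pi|x|)$ according
as $N=1,2$ or $3$. For compactly supported $p$ we put
$$
G_kp=k^2\Phi_k*p\ \ \text{(scalar case)},\qquad
G_kp=(k^2+\nabla\dv)\,\Phi_k*p\ \ \text{(Maxwell case)}.
$$
We call a measurable function $D$ \emph{admissible} if $0\le D\le D_0$. A
\emph{mode} of $D$ with frequency $k\in H$ is a nonzero $\psi\in L^2_{loc}$ with
\begin{equation}\label{eq:mode}
\psi=G_k\bigl(v(k,D)\psi\bigr).
\end{equation}
This is the integral form of $\cL\psi=k^2(1+v(k,D))\psi$, together with the
Sommerfeld or Silver--M\"uller radiation condition if $k$ is real \cite{CK}, and
with $\psi\in L^2(\R^N)$ if $\Im k>0$. If a mode exists, we call $k$ a \emph{pole}
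of $D$. A pole is \emph{amplifying} if $\Im k>0$.

A \emph{steady state} is a finite, possibly empty, family
$(k_\mu,\psi_\mu)_{\mu=1}^M$ such that, with $D$ given by \eqref{eq:salt},
\begin{itemize}
\item[(i)] $k_\mu>0$, and $\psi_\mu$ is a mode of $D$ with frequency $k_\mu$;
\item[(ii)] modes which have the same frequency are linearly independent;
\item[(iii)] $D$ has no amplifying pole.
\end{itemize}

\begin{theorem}\label{thm:1}
Under the assumptions $(h_1)$--$(h_3)$ there exists a steady state. It has at least
one mode if $D_0$ has an amplifying pole. If $N=1$, its frequencies are pairwise
distinct.
\end{theorem}

The averaging that leads to \eqref{eq:salt} presupposes distinct frequencies. For
$N\ge2$, symmetries may produce multiple poles; see \cite{Bur,Liu} for the
difficulties this causes in SALT. Our second result shows that in the plane such
coincidences are exceptional. Let $\cV$ be the set of $\delta\in C(\overline B,\R)$,
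extended by zero, with $\delta=0$ on $\partial B$ and $\essinf(\eps+\delta)>0$. We
give $\cV$ the uniform norm, so that it is an open subset of a Banach space.

\begin{theorem}\label{thm:2}
Let $N=2$, and assume $(h_1)$ and $(h_2)$. For all $\delta$ in a dense $G_\delta$ subset
of $\cV$, the cavity with permittivity $\eps+\delta$ has a steady state, and each of
its steady states has pairwise distinct frequencies.
\end{theorem}

We comment on the hypotheses. In the scalar case the size of the pump is not
restricted. Assumption $(h_2)$ holds as soon as $\sigma$ is bounded below on the
pumped region by some positive constant, however small. It only serves to keep
the poles away from $0$ and $\infty$. In the Maxwell case the nonlinearity is not
compact, and the first part of $(h_3)$ makes up for this by monotonicity. Finally,
(iii) is the condition imposed in SALT. It is not a statement about dynamical
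stability for \eqref{eq:MB}.

The main obstacle in the proof of Theorem~\ref{thm:1} is condition (iii). We drive
the system by a weak incoherent source which contains all relevant frequencies.
The response then becomes infinite when a pole approaches the real axis, whereas
saturation keeps it bounded. This barrier confines a fixed point to the set of
inversions without poles in $H$. When the source is removed, the response
concentrates at finitely many frequencies, and these are the $k_\mu$. The
underlying picture of a laser as an amplifier of spontaneous emission, held just
below threshold, is classical in physics \cite{ST}. Theorem~\ref{thm:2} uses the
transversality method of \cite{Sm,Uh}. Its main ingredient is the linear
independence of products of outgoing waves in the plane.

Section~\ref{sec:frame} contains the linear theory, and Section~\ref{sec:proof} the
existence proof. The additional arguments for $N=1$ are given in
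Section~\ref{sec:1d}. We prove Theorem~\ref{thm:2} in Section~\ref{sec:generic},
up to a lemma on outgoing waves which is deferred to Section~\ref{sec:products}.

Several questions remain open. For $N=3$ we do not exclude coinciding frequencies,
even generically. We do not treat cavities without absorption when $N\ge2$, where
the poles of the unpumped cavity may approach the real axis at high frequency.
It would also be interesting to find conditions for the uniqueness of $D$.

\section{The linear framework}\label{sec:frame}

Let $X=L^2(B,\C)$ in the scalar case and $X=L^2(B,\C^3)$ in the Maxwell case, with a
scalar product which is linear in the first variable. We regard $G_k$ as an
operator on $X$ and put
$$
A(k,D)=1-G_k\,v(k,D).
$$
By \eqref{eq:mode}, the modes of $D$ correspond to the nonzero elements of
$\ker A(k,D)$. If $\Im k>0$, then $G_k$ is the compression to $X$ of
$k^2(\cL-k^2)^{-1}$, where $\cL$ is self-adjoint and nonnegative in $L^2(\R^N)$.
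Moreover,
\begin{equation}\label{eq:split}
G_k=-\Pi+C_k,\qquad 0\le\Pi\le1,
\end{equation}
where $C_k$ depends holomorphically on $k\in\C\setminus i(-\infty,0]$ in the
Hilbert--Schmidt norm $\|\cdot\|_2$. Indeed, in the scalar case we take $\Pi=0$. In
the Maxwell case, $\Pi=-\nabla\dv\Phi_0*$ is the compression of the orthogonal
projection onto gradient fields, and $C_k$ has the kernel
$k^2\Phi_k+\nabla^2(\Phi_k-\Phi_0)=O(|x|^{-1})$.

We shall use two classical facts. By \emph{Rellich's lemma} \cite{CK}, an outgoing
solution of the free Helmholtz equation outside a ball vanishes if its far field
does. By \emph{unique continuation}, a compactly supported $u\in H^2(\R^N,\C^n)$ with
$|\Delta u|\le C|u|$ vanishes. The latter follows by letting $\tau\to\infty$ in the
Carleman estimate $\tau\|e^{\tau x_1}u\|_{L^2}\le C'\|e^{\tau x_1}\Delta u\|_{L^2}$.

The first lemma is a standard result on monotone Hammerstein equations. We include
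the proof since we need the uniform constant.

\begin{lemma}\label{lem:mono}
Let $S$ be a self-adjoint operator on a Hilbert space with $0\le S\le1$. Let $P$ be a
map with Lipschitz constant $L$ such that, for some $c\in(0,1]$ and all $u,u'$,
$$
\Re\langle P(u)-P(u'),u-u'\rangle\ge-(1-c)\|u-u'\|^2.
$$
Then $1+SP$ is bijective, and its inverse has Lipschitz constant at most $(L+2)/c$.
\end{lemma}

\begin{proof}
Put $w=u-u'$, $p=P(u)-P(u')$ and $h=w+Sp$. Since $\langle Sp,p\rangle\ge\|Sp\|^2$,
$$
L\|h\|\|w\|\ge\Re\langle h,p\rangle\ge\Re\langle w,p\rangle+\|h-w\|^2
\ge c\|w\|^2-2\|h\|\|w\|.
$$
Thus $\|w\|\le(L+2)\|h\|/c$. The same holds for $tP$, $0\le t\le1$. By the contraction
principle, surjectivity of $1+tSP$ therefore propagates from $t=0$ to $t=1$ in steps
of fixed length.
\end{proof}

\begin{lemma}\label{lem:location}
The function $D=0$ has no pole in $H$. Moreover, there are $0<a<b$ such that every
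pole $k\in H$ of an admissible $D$ satisfies $a<|k|<b$, and every real pole lies in
$(a,b)$.
\end{lemma}

\begin{proof}
Put $\beta(k)=\Im(k\gamma(k))$. We have $|\gamma|\le1$ on $H$ and
$k\gamma(k)=\gamma_\perp+(k_a-i\gamma_\perp)\gamma(k)$. Hence $k\gamma(k)$ is bounded
on $H$, and $\beta(k)\to0$ as $k\to0$ or $|k|\to\infty$. For real $k$ we have
$\beta(k)=-k|\gamma(k)|^2$. We claim that every mode satisfies
\begin{equation}\label{eq:power}
\int_B\bigl(\eps\Im k+\sigma+\beta(k)D\bigr)|\psi|^2\,dx\le0 .
\end{equation}
If $\Im k>0$, we divide $\langle\cL\psi,\psi\rangle=k^2\int_{\R^N}(1+v)|\psi|^2$ by $k$
and take imaginary parts. For real $k$ we use that
$\Im\langle k^{-1}G_kp,p\rangle\ge0$ for $p\in X$. This follows by continuity, since
$\Im(k/(t-k^2))>0$ for $t\ge0$ and $\Im k>0$. Taking $p=v\psi$, we obtain
\eqref{eq:power}.

Let $\psi$ be a mode of $D=0$. By \eqref{eq:power}, $k$ is real and $\sigma\psi=0$. In
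the Maxwell case $(h_3)$ gives $v\psi=0$, so $\psi=0$. In the scalar case,
$\langle G_k(v\psi),v\psi\rangle=\int(\eps-1)|\psi|^2$ is real. Its imaginary part is a
nonzero multiple of the squared norm of the far field of $\psi$. Hence $\psi=0$ by
Rellich's lemma and unique continuation. This proves the first assertion. It
follows that $D\psi\ne0$ for every mode $\psi$ of an admissible $D$.

If $k<0$, then $\beta(k)>0$, and \eqref{eq:power} gives $D\psi=0$. So there are no
negative poles. Suppose that $D_0\le C_0\sigma$. If $|\beta(k)|\le1/(2C_0)$, then
\eqref{eq:power} gives $\sigma\psi=0$, and again $D\psi=0$. Thus $|\beta|$ is bounded
below on the set of all poles, which yields $a$ and $b$. Under the second
alternative in $(h_2)$, this lower bound is proved in Section~\ref{sec:1d}.
\end{proof}

\begin{lemma}\label{lem:poles}
{\rm(i)} $A(k,D)$ is a Fredholm operator of index zero for $k\in H$ and admissible $D$.\\
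{\rm(ii)} There is $M_0$ such that $\sum_{k\in[a,b]}\dim\ker A(k,D)\le M_0$ for all
admissible $D$.\\
{\rm(iii)} If admissible functions $D_n$ without amplifying poles converge a.e.\ to $D$,
then $D$ has no amplifying pole.
\end{lemma}

\begin{proof}
In the Maxwell case, $\Re(1+v(k,D))\ge\eps-D_0$ for $k\in H$. By $(h_3)$ and
Lemma~\ref{lem:mono}, there is a connected open neighborhood
$\cO\subset\C\setminus i(-\infty,0]$ of $H$, independent of $D$, on which
$(1+\Pi v)^{-1}$ is holomorphic and locally bounded, uniformly in $D$. In the scalar
case this is trivial. By \eqref{eq:split},
$$
A(k,D)=(1+\Pi v)\bigl(1-T(k,D)\bigr),\qquad T(k,D)=(1+\Pi v)^{-1}C_kv,
$$
which proves (i).

Let $d(k,D)=\prod_j(1-\tau_j)e^{\tau_j}$ be the regularized determinant of $1-T(k,D)$,
where the $\tau_j$ are the eigenvalues of $T=T(k,D)$. It is a holomorphic function of
$T$ in the Hilbert--Schmidt class, it vanishes exactly if $1-T$ is not invertible,
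and $|d|\le\exp(\|T\|_2^2/2)$; see \cite[Chapter 9]{Si}. Thus the functions
$d(\cdot,D)$ form a normal family on $\cO$.

Choose $\kappa>0$ with $|\gamma(i\kappa)|D_0\le\eps/2$. Lemma~\ref{lem:mono} with
$S=-G_{i\kappa}$ shows that $A(i\kappa,D)^{-1}$ is bounded uniformly in $D$. At
$k=i\kappa$, the numbers $|1-\tau_j|$ are therefore uniformly bounded below, and so
$|(1-\tau_j)e^{\tau_j}|\ge e^{-C|\tau_j|^2}$. Since $\sum|\tau_j|^2\le\|T\|_2^2$, we get
$\inf_D|d(i\kappa,D)|>0$. Hence no limit of the family vanishes identically. By
Hurwitz's theorem, the number of zeros of $d(\cdot,D)$ in $[a,b]$ is bounded uniformly
in $D$. As $\dim\ker(1-T)\le\|T\|_2^2$, (ii) follows.

In (iii), the operators $v(k,D_n)$, their adjoints and $(1+\Pi v(k,D_n))^{-1}$ converge
strongly for each $k\in\cO$. Hence $\|T(k,D_n)-T(k,D)\|_2\to0$. So
$d(\cdot,D_n)\to d(\cdot,D)\not\equiv0$ locally uniformly, and Hurwitz's theorem applies
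again.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

We first solve a problem in which the saturation is averaged over small cells. Let
$m$ be the measure $D_0\,dx$, and let $Q_1,\dots,Q_q$ be a measurable partition of $B$.
For $f\in L^1(B)$, let $[f]_i$ be the mean of $f$ over $Q_i$ with respect to $m$, with
$[f]_i=0$ if $m(Q_i)=0$. We write $[f]=\sum_i[f]_i1_{Q_i}$.

\begin{proposition}\label{prop:cells}
There is a constant $K$, independent of the partition, with the following property.
There exist an admissible $D$ without amplifying poles and modes $\psi_1,\dots,\psi_M$
of $D$ with frequencies $k_\mu\in(a,b)$ such that $0\le M\le M_0$,
$$
\sum_\mu\|\psi_\mu\|_X^2\le K^2\qquad\text{and}\qquad
D=\frac{D_0}{1+\bigl[\sum_\mu|\gamma(k_\mu)\psi_\mu|^2\bigr]} .
$$
\end{proposition}

\begin{proof}
For $s\in[0,1]^q$ put $D_s=D_0\sum_is_i1_{Q_i}$. Let $U$ be the set of $s$ for which
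$D_s$ has no pole in $H$. By Lemmas~\ref{lem:location} and \ref{lem:poles}(i), $U$ is
relatively open and contains $0$. Fix a sequence $(f_j)$ in $X$ with dense span and
$\sum\|f_j\|^2\le1$, and let $0<\eta\le1$. For $s\in U$ define
$$
E^s_j(k)=\eta\,A(k,D_s)^{-1}f_j,\qquad
I^s=\int_a^b|\gamma(k)|^2\sum_j|E^s_j(k)|^2\,dk .
$$
Then $E^s\in\cX:=L^2((a,b),\ell^2(X))$ and $I^s\in L^1(B)$ depend continuously on
$s\in U$.

\smallskip
\emph{Step 1: $\|E^s\|_\cX\to\infty$ as $s\to s_*\in\overline U\setminus U$.}
By Lemma~\ref{lem:poles}(iii), $D_{s_*}$ has no amplifying pole. So it has a pole
$k_*\in(a,b)$. Choose $w\ne0$ orthogonal to the range of $A(k_*,D_{s_*})$, and $j$ with
$\langle f_j,w\rangle\ne0$. For $k\in(a,b)$ we have
$$
\eta|\langle f_j,w\rangle|
=\bigl|\bigl\langle\bigl(A(k,D_s)-A(k_*,D_{s_*})\bigr)E_j^s(k),w\bigr\rangle\bigr|
\le C\bigl(|k-k_*|+|s-s_*|\bigr)\|E^s_j(k)\| .
$$
The claim follows since $|k-k_*|^{-2}$ is not integrable.

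\smallskip
\emph{Step 2: If $s\in U$ and $s_i\le1/(1+[I^s]_i)$ for all $i$, then $\|E^s\|_\cX\le K$.}
We have
$$
\|\gamma D_sE^s\|_\cX^2=\int_BD_s^2I^s\,dx
\le\|D_0\|_\infty\sum_is_i^2\,[I^s]_i\,m(Q_i)\le\tfrac14\|D_0\|_\infty\,m(B).
$$
Moreover,
$$
E^s_j(k)=A(k,0)^{-1}\bigl(\eta f_j+G_k(\gamma(k)D_sE^s_j(k))\bigr),
$$
and $A(k,0)^{-1}$ is bounded on $[a,b]$ by Lemma~\ref{lem:location}. This gives a bound
$K$ which depends neither on $\eta$ nor on the partition.

\smallskip
\emph{Step 3: A fixed point.}
Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,K]$ and to $0$ on
$[K+1,\infty)$. Define $\Theta:[0,1]^q\to[0,1]^q$ by
$$
\Theta_i(s)=\frac{\vartheta(\|E^s\|_\cX)}{1+[I^s]_i}\quad\text{for }s\in U,\qquad
\Theta(s)=0\quad\text{for }s\notin U .
$$
By Step 1, $\Theta$ is continuous. By Brouwer's theorem it has a fixed point $s$, and
$s\in U$ because $0\in U$. Step 2 now shows that
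\begin{equation}\label{eq:fixed}
\|E^s\|_\cX\le K,\qquad s_i=\frac1{1+[I^s]_i}\quad(1\le i\le q).
\end{equation}

\smallskip
\emph{Step 4: Removing the source.}
Let $\eta_n\to0$, and denote the corresponding objects by $s^n$, $E^n$, $I^n$. We may
assume that $s^n\to s$. Then $D:=D_s$ has no amplifying pole. Since $D_{s^n}\to D$
uniformly,
\begin{equation}\label{eq:approx}
A(k,D)E^n(k)\to0\qquad\text{in }\cX .
\end{equation}
If $D$ has no real pole, then $E^n\to0$ and the assertion holds with $M=0$. Otherwise,
let $\kappa_1,\dots,\kappa_p$ be the real poles. Divide $(a,b)$ into intervals
$J_1,\dots,J_p$ such that $\kappa_\alpha$ is the only pole in $\overline{J_\alpha}$. Away
from any neighborhood of the poles, $A(k,D)^{-1}$ is bounded, so $E^n\to0$ there by
\eqref{eq:approx}. Since $(E^n)$ is bounded, it follows that
$(k-\kappa_\alpha)E^n\to0$ in $L^2(J_\alpha,\ell^2(X))$. Using \eqref{eq:approx} again, we
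get $A(\kappa_\alpha,D)E^n\to0$ in this space. As $A(\kappa_\alpha,D)$ is Fredholm, also
$(1-\pi_\alpha)E^n\to0$, where $\pi_\alpha$ is the orthogonal projection onto
$\ker A(\kappa_\alpha,D)$.

The nonnegative operators
$$
R^n_\alpha=\int_{J_\alpha}\sum_j\langle\,\cdot\,,\pi_\alpha E^n_j(k)\rangle\,
\pi_\alpha E^n_j(k)\,dk
$$
act on these finite-dimensional kernels and have total trace at most $K^2$. Along a
subsequence they converge to operators
$\sum_l\langle\,\cdot\,,\psi_{\alpha l}\rangle\psi_{\alpha l}$, with nonzero orthogonal
vectors $\psi_{\alpha l}\in\ker A(\kappa_\alpha,D)$. Consequently,
$$
I^n\to\sum_{\alpha,l}|\gamma(\kappa_\alpha)\psi_{\alpha l}|^2\qquad\text{in }L^1(B).
$$
There are at most $M_0$ of these modes by Lemma~\ref{lem:poles}(ii). Passing to the limit
in \eqref{eq:fixed} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $[\,\cdot\,]^n$ be the averaging operator for the partition of $B$ by dyadic cubes of
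side $2^{-n}$. It is a contraction on $L^1(m)$, and $[f]^n\to f$ in $L^1(m)$ for every
$f\in L^1(m)$, by density of continuous functions. Let $D_n$, $k^n_\mu$ and
$\Psi^n=(\psi^n_\mu)_\mu$ be given by Proposition~\ref{prop:cells}. After passing to a
subsequence, $M$ is constant and $k_\mu^n\to k_\mu\in[a,b]$. If $M=0$, then $D_n=D_0$ and
the empty family is a steady state. Otherwise we define $P_n:X^M\to X^M$ by
$$
P_n(\Psi)_\mu=\Bigl(\eps-1+\frac{i\sigma}{k^n_\mu}\Bigr)\psi_\mu
+\frac{D_0\,y_\mu}{1+[\,|y|^2\,]^n},\qquad y_\mu=\gamma(k^n_\mu)\psi_\mu .
$$
We define $P$ in the same way, with $k_\mu$ in place of $k_\mu^n$ and without averaging.
By dominated convergence, $P_n(\Psi)\to P(\Psi)$ for each $\Psi$. By \eqref{eq:split},
$$
\Psi^n+\Pi P_n(\Psi^n)=h^n:=\bigl(C_{k^n_\mu}P_n(\Psi^n)_\mu\bigr)_\mu .
$$
The operators $C_k$ are compact and continuous in $k$, so we may assume that $h^n\to h$.
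In the scalar case this means that $(\Psi^n)$ converges.

Consider the Maxwell case. In any Hilbert space, $y\mapsto y/(1+\|y\|^2)$ has Lipschitz
constant $1$, since its real derivative is symmetric with eigenvalues $1/(1+\|y\|^2)$ and
$(1-\|y\|^2)/(1+\|y\|^2)^2$. Applying this in $L^2(Q,m/m(Q))$ for each cell $Q$ with
$m(Q)>0$, we see that $y\mapsto y/(1+[\,|y|^2\,]^n)$ has Lipschitz constant $1$ in
$L^2(m)$. As $|\gamma|\le1$, the maps $P_n$ are uniformly Lipschitz, and
$$
\Re\langle P_n(\Psi)-P_n(\Psi'),\Psi-\Psi'\rangle
\ge\int_B(\eps-1-D_0)|\Psi-\Psi'|^2\,dx .
$$
The same is true for $P$. By $(h_3)$ and Lemma~\ref{lem:mono}, there is $\Psi$ with
$\Psi+\Pi P(\Psi)=h$, and
$$
\|\Psi^n-\Psi\|\le C\|h^n-\Psi-\Pi P_n(\Psi)\|\to0 .
$$

In both cases, then, $\Psi^n\to\Psi=(\psi_\mu)_\mu$ in $X^M$. It follows that $D_n$ converges
in $L^1(B)$, and a.e.\ along a subsequence, to the function $D$ in \eqref{eq:salt}. Hence
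$A(k_\mu,D)\psi_\mu=0$, and $D$ has no amplifying pole by Lemma~\ref{lem:poles}(iii).
Unitary linear combinations of the $\psi_\mu$ with a common frequency do not change $D$.
By such combinations we make these functions orthogonal, and we discard those which
vanish. The result is a steady state. If it is empty, then $D=D_0$, so $D_0$ has no
amplifying pole. The assertion for $N=1$ is proved in the next section.
\end{proof}

\section{The one-dimensional case}\label{sec:1d}

Let $N=1$ and $B=(-R,R)$. Every mode satisfies $\psi'(\pm R)=\pm ik\psi(\pm R)$, so it is
determined by $\psi(R)$. Thus $\dim\ker A(k,D)\le1$, and the frequencies of a steady state
are pairwise distinct.

It remains to complete the proof of Lemma~\ref{lem:location} when $\eps$ is piecewise
Lipschitz. Let $\psi$ be a mode of an admissible $D$ with frequency $k\in H$. The constants
below do not depend on $k$, $D$ or $\psi$. Multiplying the equation by $\overline\psi/k$,
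integrating over $B$ and taking imaginary parts, we find
\begin{equation}\label{eq:1d}
|\psi(R)|^2+\Im k\int_B\eps|\psi|^2\,dx\le|\beta(k)|\,\|D_0\|_\infty\int_B|\psi|^2\,dx .
\end{equation}
In particular $\Im k\le C$. Put $\kappa=(1+(\Re k)^2)^{1/2}$. Since $k\gamma(k)$ is bounded,
the equation gives $|\psi''+\kappa^2\eps\psi|\le C\kappa|\psi|$. Hence
$e=|\psi'|^2+\kappa^2\eps|\psi|^2$ satisfies $|e'|\le Ce$ between the jumps of $\eps$, and it
changes by a bounded factor at each jump. Since $e(R)\le C\kappa^2|\psi(R)|^2$, Gronwall's
inequality yields $\int_B|\psi|^2\le C|\psi(R)|^2$. By \eqref{eq:1d}, $|\beta(k)|$ is
therefore bounded below by a positive constant, as required.

\section{Distinct frequencies in the plane}\label{sec:generic}

Let $N=2$. We fix $r_1,\dots,r_p\in\N$ with $\max r_\alpha\ge2$, put $M=\sum r_\alpha$, and split
$\{1,\dots,M\}$ into blocks $\Lambda_\alpha$ of size $r_\alpha$. Given distinct positive numbers
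$\kappa=(\kappa_1,\dots,\kappa_p)$, we set $k_\mu=\kappa_\alpha$ for $\mu\in\Lambda_\alpha$. Let
$\mathfrak A$ be the space of complex matrices $Z=-Z^T$ which are block diagonal with respect
to this splitting. Its real dimension is $\sum r_\alpha(r_\alpha-1)$. The following lemma is
proved in Section~\ref{sec:products}.

\begin{lemma}\label{lem:products}
Let $\Psi=(\psi_\mu)$ and $\chi=(\chi_\mu)$, where $\psi_\mu$ and $\chi_\mu$ are images under
$G_{k_\mu}$ of $L^2$-functions supported in a closed disc $B'$. Suppose that the far fields of
the $\psi_\mu$ in each block are linearly independent, and that $\Re\sum_\mu\psi_\mu\chi_\mu=0$
on a nonempty open subset of $\R^2\setminus B'$. Then $\chi=Z\Psi$ outside $B'$ for some
$Z\in\mathfrak A$.
\end{lemma}

We regard $Y=C(\overline B,\C^M)$ as a real Banach space, and define
$$
F(\Psi,\kappa,\delta)_\mu=\psi_\mu-G_{k_\mu}(v_\mu\psi_\mu),\qquad v_\mu=v(k_\mu,D)+\delta,
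$$
where $D=D_0/(1+I)$, $I=\sum|\gamma_\mu\psi_\mu|^2$ and $\gamma_\mu=\gamma(k_\mu)$. The operator
$G_k:L^\infty(B)\to C(\overline B)$ is compact and analytic in $k$. Hence $F$ is a smooth map
into $Y$, and $\partial_\Psi F$ is a compact perturbation of the identity. We call a zero of
$F$ \emph{reduced} if the $\psi_\mu$ in each block are linearly independent.

\begin{proposition}\label{prop:codim}
At a reduced zero for which $\delta$ has compact support in $B$, the range of the total
derivative of $F$ is closed and has codimension at most $\sum r_\alpha(r_\alpha-1)$.
\end{proposition}

\begin{proof}
The range is closed and of finite codimension, since it contains that of $\partial_\Psi F$.
Suppose that it is annihilated by $\phi\mapsto\Re\sum\int\phi_\mu\,d\lambda_\mu$, where the
$\lambda_\mu$ are complex measures on $\overline B$. Put
$\chi_\mu=G_{k_\mu}\lambda_\mu\in L^2_{loc}$. The variation of $\Psi$ in the direction $\phi$
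gives
$$
\Re\sum_\mu\Bigl(\int\phi_\mu\,d\lambda_\mu
-\int_B\chi_\mu\bigl(v_\mu\phi_\mu+\gamma_\mu\psi_\mu\dot D\bigr)dx\Bigr)=0,\qquad
\dot D=-\frac{2D}{1+I}\Re\sum_\nu|\gamma_\nu|^2\overline{\psi_\nu}\phi_\nu .
$$
Since $\phi$ is arbitrary,
\begin{equation}\label{eq:adjoint}
\lambda_\mu=v_\mu\chi_\mu-g(\chi)|\gamma_\mu|^2\overline{\psi_\mu},\qquad
g(\chi):=\frac{2D}{1+I}\Re\sum_\nu\gamma_\nu\psi_\nu\chi_\nu .
\end{equation}
Thus $\lambda_\mu$ and $v_\mu\psi_\mu$ are $L^2$-functions supported in a closed disc
$B'\subset B$. The variation of $\delta$ gives $\Re\sum\psi_\mu\chi_\mu=0$ in $B$. By Rellich's
lemma and unique continuation, the far fields of the $\psi_\mu$ in each block are linearly
independent. So Lemma~\ref{lem:products} yields $Z\in\mathfrak A$ such that
$\chi'=\chi-Z\Psi$ has compact support.

Since $Z$ is antisymmetric and $\gamma_\nu$ is constant on each block, $g(\chi)=g(\chi')$.
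Therefore
$$
(-\Delta-k_\mu^2)\chi'_\mu
=k_\mu^2\bigl(v_\mu\chi_\mu'-g(\chi')|\gamma_\mu|^2\overline{\psi_\mu}\bigr),
$$
so that $|\Delta\chi'|\le C|\chi'|$. By unique continuation, $\chi'=0$. Now \eqref{eq:adjoint}
becomes $\lambda_\mu=v_\mu(Z\Psi)_\mu$. Hence the annihilator of the range has dimension at most
$\dim_\R\mathfrak A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
A steady state exists for every $\delta\in\cV$, by Theorem~\ref{thm:1} applied in a larger
ball. If two of its frequencies coincide, it is a reduced zero of $F$ for some
$r_1,\dots,r_p$ as above.

For $n\in\N$, let $\Sigma_n$ be the set of zeros of $F$ with $\|\Psi\|_Y\le n$,
$1/n\le\kappa_\alpha\le n$ and $|\kappa_\alpha-\kappa_{\alpha'}|\ge1/n$ for $\alpha\ne\alpha'$,
for which the Gram determinant in $X$ of each block is at least $1/n$. Every reduced zero lies
in some $\Sigma_n$. By the compactness of $G_k$, the projection $\Sigma_n\to\cV$ is proper, so
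its image is closed. By Baire's theorem, it suffices to show that this image has empty
interior for each $n$ and each $r_1,\dots,r_p$.

Otherwise the interior contains some $\delta_0$ with compact support in $B$. Consider a point
of $\Sigma_n$ above $\delta_0$, and let $\pi$ be a bounded projection of $Y$ onto the range of
the derivative of $F$ at this point. Near the point, the zeros of $F$ lie in the smooth
separable manifold $\mathcal M=\{\pi F=0\}$. By Proposition~\ref{prop:codim}, the projection
$\mathcal M\to\cV$ is a Fredholm map of index at most
\begin{equation}\label{eq:index}
p+\sum_\alpha r_\alpha(r_\alpha-1)<\sum_\alpha r_\alpha^2 ,
\end{equation}
where the strict inequality holds because $\max r_\alpha\ge2$. By properness, finitely many of
these neighborhoods cover the part of $\Sigma_n$ above a neighborhood of $\delta_0$.

By the Sard--Smale theorem \cite{Sm}, the regular values of a smooth Fredholm map on a
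separable Banach manifold form a residual set. We may thus choose $\delta$ near $\delta_0$
which is a regular value for each of the finitely many projections. There is a point of
$\Sigma_n$ above $\delta$. Near it, the zeros of $F(\cdot,\cdot,\delta)$ lie in a manifold
whose dimension is at most the left-hand side of \eqref{eq:index}. On the other hand, the group
$U(r_1)\times\dots\times U(r_p)$ acts smoothly and freely on the reduced zeros, so its orbits
have dimension $\sum r_\alpha^2$. This is a contradiction.
\end{proof}

\section{Products of outgoing waves}\label{sec:products}

Let $k>0$, and let $u=G_kf$ with compactly supported $f\in L^2(\R^2)$. Hankel's expansion of
$H_0^{(1)}$ \cite[\S7.2]{Wat} gives, in polar coordinates, an asymptotic expansion
$$
u(r,\theta)\sim\frac{e^{ikr}}{\sqrt r}\sum_{n\ge0}\frac{u_n(\theta)}{r^n}\qquad(r\to\infty),
$$
which is uniform in $\theta$ and may be differentiated termwise. The far field $u_0$ is a
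multiple of the Fourier transform of $f$ on the circle of radius $k$, so it is real analytic.
Inserting the expansion in the Helmholtz equation, we get
$2ikn\,u_n=(\partial_\theta^2+(n-\frac12)^2)u_{n-1}$. Thus
\begin{equation}\label{eq:rec}
u_n=a_n(\partial_\theta)u_0,\qquad
a_n(\partial_\theta)=\frac1{n!\,(2ik)^n}\prod_{l=1}^n\Bigl(\partial_\theta^2+\bigl(l-\tfrac12\bigr)^2\Bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:products}]
By analyticity, $\Re\sum\psi_\mu\chi_\mu=0$ everywhere outside $B'$. For each block we have an
expansion
$$
\sum_{\mu\in\Lambda_\alpha}\psi_\mu\chi_\mu\sim\frac{e^{2i\kappa_\alpha r}}r
\sum_{n\ge0}\frac{c_{\alpha,n}(\theta)}{r^n} .
$$
The numbers $\pm2\kappa_\alpha$ are pairwise distinct, and a trigonometric polynomial in $r$
which tends to zero at infinity has vanishing coefficients. By induction on $n$, all
$c_{\alpha,n}$ vanish.

Fix a block, put $k=\kappa_\alpha$, and let $\psi_\mu^\infty$, $\chi_\mu^\infty$ denote the far
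fields. Consider the symmetric, real analytic function
$$
W(\theta,\theta')=\sum_{\mu\in\Lambda_\alpha}
\bigl(\psi_\mu^\infty(\theta)\chi_\mu^\infty(\theta')
+\chi_\mu^\infty(\theta)\psi_\mu^\infty(\theta')\bigr).
$$
By \eqref{eq:rec},
\begin{equation}\label{eq:diag}
\sum_{l=0}^n\bigl(a_l(\partial_\theta)\,a_{n-l}(\partial_{\theta'})W\bigr)(\theta,\theta)
=2c_{\alpha,n}(\theta)=0\qquad(n\ge0).
\end{equation}
Write $\theta=t+s$ and $\theta'=t-s$. The operator in \eqref{eq:diag} has order $2n$ and
principal part
$$
\frac{(\partial_\theta^2+\partial_{\theta'}^2)^n}{n!\,(2ik)^n}
=\frac{(\partial_t^2+\partial_s^2)^n}{n!\,(4ik)^n}.
$$
If $\partial_s^jW=0$ on $\{s=0\}$ for all $j<2n$, then \eqref{eq:diag} therefore gives
$\partial_s^{2n}W=0$ on $\{s=0\}$. The odd derivatives vanish there since $W$ is even in $s$.
By induction, $W$ vanishes to infinite order on the diagonal, and so $W\equiv0$.

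Choose linear functionals $\ell_\mu$, $\mu\in\Lambda_\alpha$, dual to the $\psi_\mu^\infty$.
Applying $\ell_\mu$ to $W$ in the first variable, we obtain
$\chi_\mu^\infty=\sum_{\nu\in\Lambda_\alpha}Z_{\mu\nu}\psi^\infty_\nu$ with
$Z_{\mu\nu}=-\ell_\mu(\chi_\nu^\infty)$. Applying $\ell_\nu$ to this identity gives
$Z_{\mu\nu}=-Z_{\nu\mu}$. Doing this for every block, we obtain $Z\in\mathfrak A$ such that all
components of $\chi-Z\Psi$ have vanishing far field. By Rellich's lemma, they vanish outside $B'$.
\end{proof}

\end{document}
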